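\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\lra}{\longrightarrow}
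\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\msdeg}{\mathsf{deg}}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}

\begin{document}

\title[Nullcones and elementary abelian subalgebras]{Nullcones and the Connectedness of Varieties of Elementary Abelian Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\fg,[p])$ be a restricted Lie algebra with center $C(\fg)$. Chang and Farnsteiner proved that the variety $\EE(r,\fg/C(\fg))$ of $r$-dimensional elementary abelian subalgebras is connected for $r=2$ and $p\ge5$. We establish connectedness for $r=2$ and $p\ge3$, for $r\le5$ and $p\ge5$, and for all $r$ and $p$ once $\dim\fg/C(\fg)$ exceeds a bound depending only on $r$. The conditions $p\ge3$ and $r\le5$ are best possible. For $p\ge3$ we also determine all restricted Lie algebras having a module of constant $j$-rank whose degree function is not constant.
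\end{abstract}

\maketitle

\section*{Introduction}
Much of the representation theory of a restricted Lie algebra $(\fg,[p])$ is governed by its nullcone
\[V(\fg):=\{x\in\fg\ ;\ x^{[p]}=0\}.\]
The abelian subalgebras contained in $V(\fg)$ are called \emph{elementary abelian}. Those of dimension $r$ form a projective variety $\EE(r,\fg)$, introduced by Carlson, Friedlander and Pevtsova \cite{CFP}. By work of Carlson \cite{Ca84} and Friedlander--Parshall \cite{FP}, the variety $\EE(1,\fg)=\PP(V(\fg))$ is always connected.

For $r=2$ the center $C(\fg)$ presents an obstruction. Chang and Farnsteiner \cite[Theorem A]{CF21} showed that $\EE(2,\fg/C(\fg))$ is connected if $p\ge5$. They rely on Premet's theorems on inner ideals and sandwich elements, which require this bound on $p$. For $p\ge3$, they obtained the connectedness of $\EE(2,\fg)$ when $\fg$ is algebraic \cite{CF21} or unipotent \cite{CF22}. Our first result extends their theorem with respect to both $p$ and $r$.

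\begin{ThmA}
Let $(\fg,[p])$ be a restricted Lie algebra. The variety $\EE(r,\fg/C(\fg))$ is connected in each of the following cases:
\begin{enumerate}
\item $p\ge3$ and $r=2$.
\item $p\ge5$ and $r\le5$.
\item $p$ and $r$ are arbitrary and $\dim_k\fg/C(\fg)\ge N(r)$, where $N(r)$ depends only on $r$.
\end{enumerate}
In case {\rm (3)} the variety is also non-empty.
\end{ThmA}

If $r\ge6$, or if $p=2$ and $r\ge2$, there is a centerless $\fg$ for which $\EE(r,\fg)$ consists of two points, see Section \ref{S:five}. Thus the question whether $\EE(r,\fg/C(\fg))$ is connected for all $\fg$ is answered for every pair $(p,r)$ other than $(3,3)$, $(3,4)$ and $(3,5)$. We do not settle these three cases, although (3) bounds the dimension of a counterexample.

For $r=2$ we can identify the obstruction that arises when $V(C(\fg))\neq\{0\}$. Let $\{e,h,f\}$ be the standard basis of $\fsl(2)$.

\begin{Definition}
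Let $p\ge3$. A restricted Lie algebra is \emph{exceptional} if it is isomorphic to a direct sum $\fsl(2)\oplus\fz$ of Lie algebras with $p$-map
\[(x,z)^{[p]}=(x^p,\psi(x)+z^{[p]}),\]
where $\fz$ is an abelian restricted Lie algebra with $\dim V(\fz)=1$, and $\psi:\fsl(2)\lra\fz$ is a $p$-semilinear map with $\psi(e),\psi(f)\in\fz^{[p]}$ and $\psi(h)\notin\fz^{[p]}$.
\end{Definition}

The nullcone of such an algebra is a union of two elementary abelian planes that meet in $V(\fz)$. The smallest instance is the four-dimensional algebra $\fsl(2)_s$ of \cite[\S4.3]{CF21}.

A module $M$ of constant $j$-rank over the restricted enveloping algebra $U_0(\fg)$ has a degree function $\msdeg^j_M$ on $\EE(2,\fg)$, whose definition is recalled in Section \ref{S:deg}. By \cite[Theorem B]{CF21}, this function is constant if $p\ge5$ and $\dim V(C(\fg))\ne1$, while $\fsl(2)_s$ has modules for which it is not. It turns out that the example of $\fsl(2)_s$ is essentially the only one.

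\begin{ThmB}
Let $(\fg,[p])$ be a restricted Lie algebra, $p\ge3$ and $j\in\{1,\ldots,p-1\}$.
\begin{enumerate}
\item Suppose that $C(\fg)$ is not a non-zero torus. Then $\EE(2,\fg)$ is disconnected if and only if $\fg$ is exceptional.
\item There is a $U_0(\fg)$-module $M$ of constant $j$-rank with non-constant $\msdeg^j_M$ if and only if $\fg$ is exceptional.
\end{enumerate}
\end{ThmB}

The example in \cite[\S4.1]{CF21} shows that the hypothesis of (1) is needed.

Our main tool is the observation that, near a point $x$, the nullcone is defined by as many equations as the centralizer of $x$ has dimensions. In Section 1 we combine this with the connectedness theorems of Carlson and Grothendieck. This leads to the results for $r=2$ in Section 2 and to Theorem A(3) in Section 4, without any appeal to the classification of simple Lie algebras. Theorem A(2), proved in Section 3, does use the classification, together with the fixed point method of \cite[\S2.1]{CF21}. Degree functions are treated in Section 5.

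Some of these results have counterparts for finite $p$-groups. The bound $5$ occurs in the work of Konvisser \cite{Ko} and Konvisser--Jonah \cite{KJ} on normal elementary abelian subgroups, and Theorem A(3) is in the spirit of Glauberman--Mazza \cite{GM}.

\emph{We work over an algebraically closed field $k$ of characteristic $p>0$. Lie algebras and modules have finite dimension, and the empty space counts as connected.}

\section{Exponentials and Nullcones}
Throughout, $\fg$ is a restricted Lie algebra, $\Aut_p(\fg)\subseteq\Aut(\fg)$ is its group of restricted automorphisms, and $C_\fg(S)$ is the centralizer of $S\subseteq\fg$. We freely use the following facts from \cite[Chap.~II]{SF}. If $V(\fg)=\{0\}$, then $\fg$ is a torus. Tori of factor algebras are images of tori. For $p\ge3$, the $p$-map is additive on subalgebras of nilpotency class at most $2$.

\subsection{Exponentials and centers}
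If $(\ad x)^p=0$, we put $\exp(x):=\sum_{i<p}(\ad x)^i/i!$. By the Leibniz rule, all $\exp(\lambda x)$, $\lambda\in k$, are automorphisms of the Lie algebra provided
\begin{equation}\tag{E}
(\ad x)^p=0\quad\text{and}\quad[\im(\ad x)^i,\im(\ad x)^j]=(0)\ \text{ whenever } i+j\ge p.
\end{equation}

\begin{Lem}\label{exp}
Let $\bar x$ be the image of $x\in\fg$ in $\fl:=\fg/C(\fg)$. If $x$ satisfies {\rm (E)}, then $\bar x\in V(\fl)$ and $\exp(\lambda\bar x)\in\Aut_p(\fl)$ for all $\lambda\in k$. This applies whenever $p\ge3$ and $(\ad\bar x)^{(p+1)/2}=0$.
\end{Lem}

\begin{proof}
By (E), the element $x^{[p]}$ is central. For $\varphi\in\Aut(\fg)$ and $y\in\fg$, the element $\varphi(y^{[p]})-\varphi(y)^{[p]}$ is central, so $\varphi$ induces a restricted automorphism of $\fl$. Under the last hypothesis, $\im(\ad x)^i\subseteq C(\fg)$ for $i\ge\frac{p+1}{2}$, which gives (E).
\end{proof}

\begin{Lem}\label{cent}
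The center of $\fg/C(\fg)$ is elementary abelian. If $x\in V(\fg)$ and $z$ lies in the center of $C_\fg(x)$, then $z^{[p]}\in C(\fg)$.
\end{Lem}

\begin{proof}
If $y$ is central modulo $C(\fg)$, then $(\ad y)^2=0$, so $y^{[p]}\in C(\fg)$. The map $\ad z$ commutes with $\ad x$ and annihilates its kernel. Hence it sends $\ker(\ad x)^{i+1}$ into $\ker(\ad x)^i$, and $(\ad z)^p=0$.
\end{proof}

\begin{Lem}\label{split}
Let $\fa\subseteq I$ be ideals of $\fl:=\fg/C(\fg)$ such that $[I,\fa]=(0)$. Suppose that $I/\fa$ is simple and has only inner derivations. Then $\fl=\fs\oplus\fl'$ is a direct sum of $p$-ideals, where $I\supseteq\fs\cong I/\fa$ and $\fl'\cong\fg'/C(\fg')$ for a restricted Lie algebra $\fg'$.

In particular, for $p\ge3$ every ideal of $\fl$ isomorphic to $\fsl(2)$ is a $p$-ideal.
\end{Lem}

\begin{proof}
Let $\tilde\fa\subseteq\tilde I$ be the preimages in $\fg$, and let $\fk$ be the last term of the derived series of $\tilde I$. This is a perfect ideal of $\fg$ that maps onto $I/\fa$. From $[\fk,[\fk,\tilde\fa]]=(0)$ we get $[\fk,\tilde\fa]=(0)$, so that $C(\fk)=\fk\cap\tilde\fa$. Given $y\in\fg$, there is $u\in\fk$ with $[y-u,\fk]\subseteq C(\fk)$. As $\fk$ is perfect, $[y-u,\fk]=(0)$. Thus $\fg=\fk+\fg'$, where $\fg':=C_\fg(\fk)$. It follows that $C(\fg')=C(\fg)$, that $\fk\cap\fg'=C(\fk)=\fk\cap C(\fg)$, and that $C_\fg(\fg')=\fk+C(\fg)$. The images of the $p$-ideals $C_\fg(\fg')$ and $\fg'$ give the decomposition.
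\end{proof}

\subsection{Connectivity of cones}
For a non-empty noetherian space $X$ of finite dimension, let $\kappa(X)$ be the largest integer $d$ such that
\begin{enumerate}
\item[(i)] every irreducible component of $X$ has dimension $\ge d$, and
\item[(ii)] $\dim X_1\cap X_2\ge d-1$ whenever $X$ is the union of proper closed subsets $X_1,X_2$.
\end{enumerate}
In (ii) it suffices to consider unions of irreducible components. Grothendieck's connectedness theorem (\cite[XIII.2.1]{Gr}, \cite[\S19.2]{BS}) states that
\[\kappa(\Spec R/(f_1,\ldots,f_m))\ge\kappa(\Spec R)-m\]
for non-units $f_1,\ldots,f_m$ of a complete noetherian local ring $R$. By a \emph{cone} we mean a closed conical subset of a vector space.

\begin{Lem}\label{cone}
Let $A$ be a cone, and let $B$ be an irreducible cone in a vector space $W$.
\begin{enumerate}
\item If $A'\subseteq A$ is defined by $m$ homogeneous equations of positive degree, then $\kappa(A')\ge\kappa(A)-m$.
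\item We have $\kappa(A\times B)=\kappa(A)+\dim B$.
\item If $\varphi:A\lra W$ is the restriction of a linear map, then $\kappa(\varphi^{-1}(B))\ge\kappa(A)-\operatorname{codim}_WB$.
\item If $\kappa(A)\ge2$, then $\PP(A)$ is non-empty and connected.
\end{enumerate}
\end{Lem}

\begin{proof}
The completed local ring of an irreducible cone at its vertex is a domain, because its associated graded ring is one. Hence $\kappa$ of a cone can be computed in this completion, and (1) is Grothendieck's theorem. Parts (2) and (4) are clear. For (3), apply (1) to the equations $\varphi(a)=b$ on $A\times B$.
\end{proof}

\subsection{Local equations}
The next proof discards equations that are locally redundant, a device familiar from deformation theory, cf.\ \cite{NR}.

\begin{Lem}\label{local}
Let $x\in\fg$, and put $n:=\dim_k\fg$ and $m:=\dim_kC_\fg(x)$.
\begin{enumerate}
\item Suppose that $x^{[p]}\in C(\fg)$. Near $x$, the set $\{y\in\fg\ ;\ y^{[p]}=x^{[p]}\}$ is the zero locus of $m$ polynomials. In particular, $\dim V(\fg)\ge\rk(\ad x)$.
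\item Let $(x_1,\ldots,x_t)$, with $x_1=x$, be a point of the variety of commuting $t$-tuples in $V(\fg)$. If $Z$ is an irreducible component through this point, then the image of $Z$ under the first projection has dimension $\ge n-\binom{t+1}{2}m$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\pi:\fg\lra C_\fg(x)$ be a linear projection. The linear map $(\pi,\ad y)$ is injective for $y=x$, and hence for all $y$ in an open neighborhood of $x$. For these $y$, an element $u\in C_\fg(y)$ vanishes if and only if $\pi(u)=0$.

(1) Apply this to $u=y^{[p]}-x^{[p]}$. The fiber of the $p$-map therefore has dimension $\ge n-m$ at $x$. The local fiber dimension is upper semicontinuous and constant on $k^\times x$, so the same bound holds at $0$.

(2) The equations $[y_1,y_i]=0$ force all $y_i^{[p]}$ and $[y_i,y_j]$ into $C_\fg(y_1)$. Hence our variety is locally defined in $\fg^t$ by $(t-1)n+(t+\binom{t-1}{2})m$ equations. The fiber of the first projection over $x$ has dimension $\le(t-1)m$. Since $t+\binom{t-1}{2}+t-1=\binom{t+1}{2}$, the assertion follows.
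\end{proof}

We abbreviate $\kappa(\fg):=\kappa(V(\fg))$.

\begin{Prop}\label{kappa}
The following statements hold:
\begin{enumerate}
\item If $V(\fg)$ is the union of two proper subcones $V_1,V_2$, then there is a non-zero $x\in V_1\cap V_2$ with $\dim V_1\cap V_2\ge\rk(\ad x)-1$.
\item If $\fg$ is not a torus, then there is a non-zero $x\in V(\fg)$ with $\rk(\ad x)\le\kappa(\fg)$.
\item If $\fn$ is a $p$-ideal, then $\kappa(\fg)\ge\kappa(\fg/\fn)$.
\item If $\fh$ is a $p$-subalgebra of codimension $\rho$, then $\kappa(\fg)\ge\min\{\kappa(\fh),\frac12\dim V(\fg)-\rho\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) After shrinking the $V_i$, we may assume that they arise from a partition of the set of irreducible components. As $\PP(V(\fg))$ is connected, there is a non-zero $x\in V_1\cap V_2$. By faithful flatness, the $V_i$ define proper closed subsets covering $\Spec\hat\cO_{V(\fg),x}$. Lemma \ref{local}(1) and Grothendieck's theorem show that this spectrum has $\kappa\ge\rk(\ad x)$.

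(2) Let $C$ be an irreducible component of $V(\fg)$, and let $x\in C$ be a non-zero point lying on no other component. Then $\dim C\ge\rk(\ad x)$ by Lemma \ref{local}(1). Together with (1), this gives the result.

(3) The preimage of $V(\fg/\fn)$ in $\fg$ is isomorphic to $V(\fg/\fn)\times\fn$, and the $p$-map sends it into $\fn$. Hence $V(\fg)$ is defined in it by $\dim_k\fn$ homogeneous equations.

(4) We may assume $V(\fg)\ne\{0\}$. Take $C$ and $x$ as in (2). The cone $V(C_\fg(x))$ is stable under translation by $kx$, so all its components contain $x$ and therefore lie in $C$. Thus $\dim C\ge\dim V(\fg)-\rk(\ad x)$. Since also $\dim C\ge\rk(\ad x)$, we obtain $\dim C\ge\frac12\dim V(\fg)$.

Now let $V(\fg)=V_1\cup V_2$, with non-empty unions of components $V_i$. Then $\dim V_i\cap\fh\ge\frac12\dim V(\fg)-\rho$. If one of the sets $V_i\cap\fh$ equals $V(\fh)$, the other is contained in $V_1\cap V_2$. Otherwise, $\dim V_1\cap V_2\ge\kappa(\fh)-1$.
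\end{proof}

\section{Connectedness of $\EE(2,\fg)$}
In this section we assume $p\ge3$. Recall that $x$ is a \emph{sandwich element} if $(\ad x)^2=0$.

\subsection{Central elements of the nullcone}
Given a non-zero $c\in V(C(\fg))$, we consider
\[\EE(2,\fg,c):=\{\fe\in\EE(2,\fg)\ ;\ c\in\fe\}\cong\PP(V(\fg)/kc).\]
Proposition \ref{kappa} will reduce the study of this variety to that of elements of rank at most $2$.

\begin{Lem}\label{ranktwo}
Let $\fl$ be a Lie algebra without non-zero sandwich elements. If there is $x\ne0$ such that $\ad x$ is nilpotent of rank $\le2$, then $\fl=\fsl(2)\oplus\fm$ is a direct sum of ideals.
\end{Lem}

\begin{proof}
Put $X:=\ad x$. As $X^2\neq0$, there is $u$ such that $v:=X(u)$ and $w:=X(v)$ form a basis of $\im X$. We have $X(w)=0$ and $\fl=ku\oplus kv\oplus\ker X$, and $\ker X$ normalizes $\im X^2=kw$. Since $[u,w]=X([u,v])$, we can write $[u,w]=\alpha v+\beta w$. Applying $X$ gives $[v,w]=\alpha w$. Consequently, $\ad(w+\alpha x)$ maps $\fl$ into $kw$ and annihilates $w$. By assumption, $w=-\alpha x$. After rescaling $u$ we have $\alpha=2$, so that $e:=x$ and $h:=v$ satisfy $[h,e]=2e$.

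Now $[h,\ker X]\subseteq\im X\cap\ker X=ke$, whence $\ker X=ke\oplus\fm$ with $\fm:=C_\fl(\{e,h\})$. Thus $\ad h$ has the eigenvalues $0$ and $2$ on the hyperplane $kh\oplus\ker X$. In view of $X([h,u])=-2h$, it acts by $-2$ on the quotient. Its $(-2)$-eigenspace is therefore a line $kf$, and comparison of eigenvalues shows that we may assume $[e,f]=h$. Finally, $[\fm,f]\subseteq kf\cap\ker X=(0)$.
\end{proof}

\begin{Thm}\label{central}
Let $c\in V(C(\fg))\smallsetminus\{0\}$. If $\EE(2,\fg,c)$ is disconnected, then $\fg$ is exceptional.
\end{Thm}

\begin{proof}
We use induction on $\dim_k\fg$, and put $\fz:=C(\fg)$ and $\fl:=\fg/\fz$. If $\dim V(\fz)\ge2$, then every point of $\PP(V(\fg)/kc)$ is joined by a line to a fixed point of $\PP(V(\fz)/kc)$. Hence $V(\fz)=kc$, the space $\fz^{[p]}$ is a hyperplane of $\fz$, and $\fl\neq(0)$.

For $y\in V(\fl)$ with preimage $\tilde y$, let $F(y)$ be the class of $\tilde y^{[p]}$ in $\fz/\fz^{[p]}\cong k$. The function $F$ is the restriction of a homogeneous polynomial of degree $p$, and it is $p$-semilinear on every elementary abelian subalgebra of $\fl$. Let $Y\subseteq V(\fl)$ be its zero locus. The natural morphism $\PP(V(\fg)/kc)\lra\PP(Y)$ of projective varieties is bijective, so $\PP(Y)$ is disconnected.

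\smallskip
$(\ast)$ \emph{Let $\fa\subseteq\fl$ be elementary abelian of dimension $\ge2$. If $y\in Y\smallsetminus\{0\}$ normalizes $\fa$, then $ky$ lies in the connected component of $\PP(Y)$ that contains the non-empty linear space $\PP(\fa\cap Y)$.}

\smallskip
We may assume $y\notin\fa$. Choose a plane $\fa'\subseteq\fa$ that is stable under the nilpotent map $\ad y$. Then $ky\oplus\fa'$ has class $\le2$ and so lies in $V(\fl)$. The zero locus of $F$ in $\PP(ky\oplus\fa')\cong\PP^2$ is connected, contains $ky$ and meets $\PP(\fa')$. This proves $(\ast)$.

\smallskip
(a) \emph{The algebra $\fl$ has no non-zero abelian ideals. In particular, it is centerless.}

\smallskip
Abelian ideals of $\fl$ are elementary abelian by Lemma \ref{exp}, so $(\ast)$ excludes those of dimension $\ge2$. Suppose that $kx\neq(0)$ is an ideal. The $p$-ideal $\fm:=C_\fl(x)$ contains $V(\fl)$, and $F(y+\lambda x)=F(y)+\lambda^pF(x)$ for $y\in V(\fl)$. If $F(x)=0$, then all points of $\PP(Y)$ are joined to $kx$ by lines, which is impossible. Hence $F(x)\ne0$, and $\PP(Y)\lra\PP(V(\fm)/kx)$ is a bijective morphism. By induction, $\fm$ is exceptional. Then $[\fm,\fm]\cong\fsl(2)$ is an ideal of $\fl$ which is not a $p$-ideal, contradicting Lemma \ref{split}.

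\smallskip
(b) \emph{The algebra $\fl$ has no non-zero sandwich elements.}

\smallskip
Suppose that $x$ is one, and put $X:=\ad x$ and $\fa:=kx+\im X$. As in \cite[\S2.3]{CF21}, the Leibniz rule shows that $\fa$ is abelian and normalized by $\ker X$, and that $[\fa,\fl]\subseteq\ker X$. Hence $(\ad a)^3=0$ for $a\in\fa$. By (a), $\fa$ is elementary abelian of dimension $\ge2$. In view of $(\ast)$, it suffices for a contradiction to connect each $ky\in\PP(Y)$ to a point of $\PP(Y\cap\ker X)$.

Let $C$ be an irreducible component of $V(\fl)$ containing $y$. We may assume $X(C)\ne\{0\}$. The cone $C$ is stable under the automorphisms $1+\lambda X$, so it contains $ku+kX(u)$ for every $u\in C$. In particular, $\dim C\ge2$.

Suppose that $\dim C\ge3$. Then $\PP(C\cap Y)$ is connected by Lemma \ref{cone}. The irreducible cone $\overline{X(C)}$ lies in $C\cap\ker X$. If it is a line, then $C\cap\ker X$ is a hyperplane section of $C$. In any case $\dim C\cap\ker X\ge2$, so $\PP(C\cap Y)$ meets $\PP(\ker X)$, as required.

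It remains to exclude $\dim C=2$. In that case, choose $u\in C$ on no other component and with $v:=[x,u]\ne0$. Then $C=ku\oplus kv$, and $\rk(\ad u)\le2$ by Lemma \ref{local}. If $w:=[u,v]$ were zero, then $kx+C$ would be a three-dimensional Heisenberg algebra inside $V(\fl)$, although $C$ is a component. Hence $(\ad u)^2(x)=-w\ne0$. As $\ad u$ is nilpotent of rank $2$, we obtain
\[[u,w]=0,\qquad\im(\ad u)^2=kw,\qquad\fl=kx\oplus kv\oplus C_\fl(u).\]
Moreover, $[x,w]=[v,v]+[u,[x,v]]=0$, and so $[v,w]=0$. Since $C_\fl(u)$ normalizes $\im(\ad u)^2$, the line $kw$ is an ideal. This contradicts (a) and proves (b).

\smallskip
As $\PP(Y)$ is disconnected, Lemma \ref{cone} gives $\kappa(\fl)\le2$. By Proposition \ref{kappa}(2) and Lemma \ref{ranktwo}, we have $\fl=\fsl(2)\oplus\fm$. The summands are centralizers of each other, hence $p$-ideals. If $\fm\ne(0)$, then $\fm$ is centerless and so $V(\fm)\ne\{0\}$. This would give $\kappa(\fl)=2+\kappa(\fm)\ge3$. Thus $\fl\cong\fsl(2)$.

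Central extensions of $\fsl(2)$ split as Lie algebras. Hence $\fg=\fsl(2)\oplus\fz$, with $p$-map given by some $p$-semilinear $\psi:\fsl(2)\lra\fz$. Now $\PP(Y)$ is the intersection of the conic $\PP(V(\fsl(2)))$ with the linear space $\PP(\psi^{-1}(\fz^{[p]}))$. Being disconnected, it consists of two points, which we may conjugate to $ke$ and $kf$. Thus $\fg$ is exceptional.
\end{proof}

\subsection{Centerless Lie algebras}
We now apply Theorem \ref{central} to centralizers.

\begin{Thm}\label{centerless}
If $C(\fg)=(0)$, then $\EE(2,\fg)$ is connected.
\end{Thm}

\begin{proof}
By \cite[Theorem A]{CF21}, we may assume $p=3$. If $\dim_k\fg\le3$, then two distinct abelian planes would meet in a central line. We therefore suppose that $\dim_k\fg>p$.

Let $x\in V(\fg)\smallsetminus\{0\}$ and $\fc:=C_\fg(x)$. Since $(\ad x)^p=0$, we have $\fc\ne kx$. By Lemma \ref{cent}, the center $C(\fc)$ is elementary abelian. We claim that $V(\fc)\ne kx$. Otherwise $C(\fc)=kx$, so $\fc$ is not abelian and $\fc/kx$ is not a torus. We then find $y\in\fc$ with $y^{[p]}=x$. As $\ad y$ is nilpotent and $(\ad y)^p\ne0$, it has a Jordan block of size $p$ on $\ker(\ad y)^p=\fc$. Lemma \ref{local}(1), applied to $\fc$, yields $\dim V(\fc)\ge p-1\ge2$. This contradiction proves the claim.

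Suppose that $\EE(2,\fg)=E_1\sqcup E_2$ with non-empty closed subsets $E_i$. By the claim, the cones $V_i:=\bigcup_{\fe\in E_i}\fe$ cover $V(\fg)$. Put $D:=V_1\cap V_2$. For $x\in D\smallsetminus\{0\}$ the variety $\EE(2,C_\fg(x),x)$ is disconnected, so $C_\fg(x)$ is exceptional with elementary abelian center. This means that
\begin{equation}\tag{$\dagger$}
C_\fg(x)=\fs\oplus kx,\qquad\fs\cong\fsl(2),\qquad h^{[p]}-h\in k^\times x,
\end{equation}
and that $ke\oplus kx$ and $kf\oplus kx$ are the only elements of $\EE(2,\fg)$ containing $x$.

\smallskip
(a) \emph{We have $\dim D\ge2$.}

\smallskip
If $V_1$ or $V_2$ equals $V(\fg)$, then $D$ contains a plane. Otherwise, by Proposition \ref{kappa}(1), it suffices to show that $X:=\ad x$ has rank $\ge3$ for every $x\in D\smallsetminus\{0\}$. Assume that $\rk X\le2$. Then the ideal $\im X\cap C_\fg(x)$ of $C_\fg(x)$ lies in $kx$. For $i\ge1$, the map $X^i$ embeds the $\fs$-module $\ker X^{i+1}/\ker X^i$ into this ideal. Thus all composition factors of $\fg/\fs$ are trivial. As $\fs$ is perfect, it acts trivially on $\fg/\fs$ and is an ideal of $\fg$. Lemma \ref{split} now contradicts $(\dagger)$.

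\smallskip
(b) \emph{We have $\dim D\le1$.}

\smallskip
The pairs $(\fe_1,\fe_2)\in E_1\times E_2$ with $\fe_1\cap\fe_2\ne(0)$ form a projective variety. On it the bracket $\fe_1\otimes\fe_2\lra\fg$ has constant rank one: its image is the line $kh$ attached by $(\dagger)$ to $kx=\fe_1\cap\fe_2$. The union $K$ of these lines is therefore closed.

By $(\dagger)$, the element $h^{[p]}$ is toral and the nilpotent part of $h$ spans $kx$. Hence the eigenvalues of $\ad h$ lie in $\mathbb F_p$, and one of them is $2$. Let $\chi$ assign to $y\in K$ the characteristic polynomial of $\ad y$. Its image lies in a finite union of curves, and its fiber through $0$ is $\{0\}$. By homogeneity and semicontinuity, all fibers of $\chi$ are finite. Thus $K$ is a finite union of lines. Since $kh$ determines $kx$, the same holds for $D$.

\smallskip
As (a) and (b) are incompatible, $\EE(2,\fg)$ is connected.
\end{proof}

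\subsection{Proofs of Theorems A(1) and B(1)}
If $\fg$ is exceptional, then $\EE(2,\fg)$ has exactly two points. Suppose conversely that $\EE(2,\fg)$ is disconnected and that $C(\fg)$ is not a non-zero torus. By Theorem \ref{centerless}, there is a non-zero $c\in V(C(\fg))$. Every $\fe\in\EE(2,\fg)$ lies in the connected set $\Gr_2(\fe+kc)$, which meets $\EE(2,\fg,c)$. Hence $\EE(2,\fg,c)$ is disconnected, and $\fg$ is exceptional by Theorem \ref{central}. This proves Theorem B(1).

For arbitrary $\fg$, the center of $\fg/C(\fg)$ is not a non-zero torus by Lemma \ref{cent}, and $\fg/C(\fg)$ is not exceptional by Lemma \ref{split}. Theorem A(1) follows. \qed

\section{Connectedness of $\EE(r,\fg)$ for $r\le5$}

\subsection{A fixed point criterion}
The linear algebra in the following proof is modeled on the analysis of products of two normal abelian subgroups in \cite{KJ}.

\begin{Lem}\label{norm}
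Let $p\ge3$ and $r\le5$. If $\fe,\fe'\in\EE(r,\fg)$ satisfy $[\fe',\fe]\subseteq\fe$, then they belong to the same connected component.
\end{Lem}

\begin{proof}
Since $\fe$ is an elementary abelian ideal of the $p$-subalgebra $\fe+\fe'$, the set $\exp(\fe)$ is a connected abelian subgroup of $\Aut_p(\fe+\fe')$, see \cite[(1.1.2)]{CF21}. By Borel's fixed point theorem, we may replace $\fe'$ by a fixed point in its connected component. Then $[\fe,\fe']\subseteq\fz:=\fe\cap\fe'$. Hence $\fe+\fe'$ has class $\le2$ and lies in $V(\fg)$. Put $m:=r-\dim_k\fz$.

Suppose that $\dim_k[\fe,\fe']\ge3$. Then $m\ge2$, so $r\le5$ forces $m=2$ and $\dim_k\fz=3$. The $r$-dimensional abelian subalgebras between $\fz$ and $\fe+\fe'$ form the intersection of the four-dimensional variety $\Gr_2(k^4)$ with three hyperplanes. This is connected by Lemma \ref{cone}.

If $\dim_k[\fe,\fe']\le2$, we use induction on $m$. Let $m\ge1$. There is $y\in\fe'\smallsetminus\fz$ with $\dim_k[y,\fe]\le1$. Indeed, if $\dim_k[\fe,\fe']=2$, the bracket defines a pencil of bilinear forms on $\fe'/\fz\times\fe/\fz$. Some non-zero member has determinant zero, and we take $y$ in its kernel. Choose a hyperplane $\fh$ of $\fe$ that contains $\fz$ and centralizes $y$. The $r$-dimensional spaces between $\fh$ and $\fe\oplus ky$ form a line in $\EE(r,\fg)$ joining $\fe$ to $\fh\oplus ky$. The inductive hypothesis applies to $\fh\oplus ky$ and $\fe'$.
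\end{proof}

\begin{Cor}\label{crit}
Let $p\ge3$ and $r\le5$, and let $\cY\subseteq\EE(r,\fg)$ be a closed subset meeting every connected component. Suppose that some $\fe_0\in\EE(r,\fg)$ has a basis $x_1,\ldots,x_r$ such that $\cY$ is stable under all $\exp(\lambda x_i)$. Then $\EE(r,\fg)$ is connected.
\end{Cor}

\begin{proof}
The maps $\exp(\lambda x_i)$ generate a connected abelian algebraic group. For each connected component $\cX$, this group stabilizes $\cX\cap\cY$ and has a fixed point $\fe$ there. Then $[\fe_0,\fe]\subseteq\fe$, so $\fe_0\in\cX$ by Lemma \ref{norm}.
\end{proof}

\subsection{Minimal ideals}
Let $p\ge5$. We denote by $\cS$ the class consisting of the Witt algebra $W(1;\underline1)$ and the classical simple Lie algebras other than $\fpsl(mp)$. Its members are restricted and have only inner derivations, whereas $\Der\fpsl(mp)=\mathfrak{pgl}(mp)$. We require the following results, for which \cite{St} is a general reference.

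By Block's theorem \cite{Bl}, a non-abelian minimal ideal of a Lie algebra has the form $S\otimes\cO_m$, where $S$ is simple and $\cO_m=k[t_1,\ldots,t_m]/(t_1^p,\ldots,t_m^p)$. Its derivation algebra is $(\Der S\otimes\cO_m)\oplus(1\otimes\Der\cO_m)$.

By the classification theorem \cite{PS}, $S$ is classical, of Cartan type, or a Melikian algebra. In the last two cases $S$ has a filtration
\[S=S_{(-q)}\supsetneq\cdots\supsetneq S_{(s)}\supsetneq(0).\]
For Melikian algebras, $q=3$ and $s\ge23$. For Cartan type, $\gr S$ lies between $X(m;\underline n)^{(2)}$ and the extension of $X(m;\underline n)$ by its degree derivation, where $X\in\{W,S,H,K\}$. The monomial bases of these algebras give
\[s-q\ge\delta-4,\qquad\text{where }\delta:=\textstyle\sum_i(p^{n_i}-1).\]
They also show that for $m\ge2$ the four highest components of $\gr S$ have total dimension at least $1+2+3+4$.

\begin{Lem}\label{minimal}
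Let $p\ge5$, and let $\fq\notin\cS$ be a non-abelian minimal ideal of a Lie algebra. There is an abelian subalgebra $\fb\subseteq\fq$ such that
\begin{enumerate}
\item[(a)] $[y,[y,D(y)]]=0$ for all $y\in\fb$ and $D\in\Der\fq$, and
\item[(b)] the preimage of $\fb$ in any central extension of $\fq$ contains an abelian subalgebra of dimension $5$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first show that (b) holds if $\dim_k\fb\ge7$. Let $a$ be the dimension of the kernel of the extension. A maximal abelian subalgebra of the preimage contains this kernel; let $a+i$ be its dimension. As it is self-centralizing, we have $\dim_k\fb\le i+ai$. If $a+i\le4$, the right-hand side is at most $6$.

Let $\fq=S\otimes\cO_m$ with $m\ge1$. Put $d:=\frac{p-1}{2}$, choose $u\in S\smallsetminus\{0\}$, and set $\fb:=k(u\otimes t_1^d)+S\otimes t_1^{d+1}\cO_m$. This is abelian of dimension $\ge3d+1\ge7$. The element in (a) lies in $S\otimes t_1^{3d-1}\cO_m=(0)$.

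For $\fq=\fpsl(mp)$, let $\fb$ be spanned by the matrix units $E_{ij}$ with $i\le2<j$. Then (a) holds and $\dim_k\fb\ge6$. The commutator in a central extension defines a map on $\bigwedge^2\fb$ which is invariant under the diagonal torus of $\fq$. As $mp\ge5$, no sum of two roots of $\fb$ vanishes on this torus. Hence the preimage of $\fb$ is abelian.

Now let $\fq=S$ be of Cartan or Melikian type. If $2i>s+q$, then $S_{(i)}$ is abelian and consists of sandwich elements, so it satisfies (a). For Melikian algebras, and for $\underline n\ne\underline1$, we have $s-q\ge20$ and take $\fb:=S_{(s-6)}$. Let $\underline n=\underline1$, so that $m\ge2$. If $m\ge3$ or $p\ge7$, then $s-q\ge8$ and we take $\fb:=S_{(s-3)}$. For $W(2;\underline1)$ and $p=5$ we have $s=7$, and we take the $12$-dimensional space $S_{(5)}$.

There remains the case of type $H(2;\underline1)$ and $p=5$, where $q=1$ and $S_{(7)}=(0)$. The components of degrees $2,3,4,5$ of $H(2;\underline1)^{(2)}$ are simple $\fsl(2)$-modules of dimensions $5,4,3,2$. The Poisson brackets $\{t_1^3,t_1^2t_2^j\}=3j\,t_1^4t_2^{j-1}$, $1\le j\le4$, show that they lie in the subalgebra generated by the component of degree $1$. Hence, if $(\fn^i)_{i\ge1}$ is the lower central series of $\fn:=S_{(1)}$, then $\gr\fn^i$ contains those of degree $\ge i$. In particular, $\dim_k\fn^3\ge9$. If $\fn^3$ is abelian, put $\fb:=\fn^3$. Otherwise $\fn^4\cap S_{(6)}\ne(0)$, so that $\dim_k\fn^4\ge6$, and we take the abelian subalgebra $\fb:=\fn^4\oplus ky_0$ for some $y_0\in\fn^3\smallsetminus\fn^4$. The Leibniz rule gives $D(\fn^3)\subseteq S_{(1)}$, so the element in (a) lies in $S_{(7)}=(0)$.
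\end{proof}

\begin{Lem}\label{classS}
Let $p\ge5$, and let $\fs$ be a direct sum of members of $\cS$.
\begin{enumerate}
\item There is an algebraic torus $T\subseteq\Aut_p(\fs)$ whose fixed points form a torus of $\fs$.
\item If $\EE(r,\fs)\ne\emptyset$, then some element of $\EE(r,\fs)$ has a basis $x_1,\ldots,x_r$ with all $\exp(\lambda x_i)\in\Aut_p(\fs)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The maximal dimension of elementary abelian subalgebras is additive on direct sums, so we may assume $\fs\in\cS$. Let $T$ define the root space decomposition, or the grading $W(1;\underline1)=\bigoplus_{i=-1}^{p-2}ke_i$. Then (1) holds. Let $\fe\in\EE(r,\fs)$ be fixed by $T$. In the classical case $\fe$ is spanned by root vectors, whose exponentials are automorphisms. In the Witt case, $\fe$ is spanned by some $e_i$. If $i<j$ and $[e_i,e_j]=0$, then $j\ge\frac{p+1}{2}$. Thus $r\le\frac{p-1}{2}$. The $\frac{p-1}{2}$ elements $e_i$ with $i\ge\frac{p-1}{2}$ commute and satisfy $(\ad e_i)^3=0$, so Lemma \ref{exp} applies to them.
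\end{proof}

\subsection{Proof of Theorem A(2)}\label{S:five}
Let $p\ge5$, $r\le5$ and $\fl:=\fg/C(\fg)$. We may assume $\EE(r,\fl)\neq\emptyset$. Write $\fl=\fs\oplus\fl'$ as a direct sum of $p$-ideals, where $\fs$ is a direct sum of members of $\cS$, where $\fl'=\fg'/C(\fg')$ for some $\fg'$, and where $\dim_k\fs$ is as large as possible. Let $\fa$ be a maximal abelian ideal of $\fl'$. It is elementary abelian by Lemma \ref{exp}. We consider the ideals $I$ of $\fl'$ with $\fa\subseteq I\subseteq C_{\fl'}(\fa)$ for which $I/\fa$ is a minimal ideal of $\fl'/\fa$.

\smallskip
(a) \emph{Some $I/\fa$ is not abelian.}

\smallskip
By Lemma \ref{split} and the choice of $\fs$, we have $I/\fa\notin\cS$. Lemma \ref{minimal} provides an $r$-dimensional abelian subalgebra $\fe_0\subseteq I$ such that $(\ad y)^3(\fl')\subseteq\fa$ for all $y\in\fe_0$. Denoting preimages in $\fg'$ by a tilde, we obtain
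\[\im(\ad\tilde y)^2\subseteq[\tilde I,\tilde I],\qquad\im(\ad\tilde y)^3\subseteq\tilde\fa,\qquad\im(\ad\tilde y)^4\subseteq C(\fg').\]
Since $[\tilde I,\tilde\fa]\subseteq C(\fg')$, we also have $[[\tilde I,\tilde I],\tilde\fa]=(0)$. Hence $\tilde y$ satisfies (E). By Lemma \ref{exp}, we may apply Corollary \ref{crit} with $\cY=\EE(r,\fl)$.

\smallskip
(b) \emph{All $I/\fa$ are abelian.}

\smallskip
Let $\fn$ be the sum of $\fa$ and all these ideals $I$. Then $[\fn,\fn]\subseteq\fa$ and $[\fn,\fa]=(0)$. Moreover,
\[C_{\fl'}(\fn)=\fa,\]
for otherwise this centralizer would contain some $I$, which would then be abelian. Every $y\in\fn$ satisfies $(\ad y)^3=0$. By Lemma \ref{exp}, the set $\exp(\fn)$ generates a connected subgroup $U\subseteq\Aut_p(\fl')$. It is unipotent, as it acts trivially on $\fl'/\fn$, $\fn/\fa$ and $\fa$. Let $T\subseteq\Aut_p(\fs)$ be as in Lemma \ref{classS}, and consider the closed set
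\[\cY:=\{\fe\in\EE(r,\fl)\ ;\ (\ad x)^4(\fl')=(0)\text{ for all }x\in\fe\}.\]
As $p\ge5$, every $x\in\fl'=\fg'/C(\fg')$ with $(\ad x)^4=0$ belongs to $V(\fl')$. Hence $\cY$ is stable under $\Aut_p(\fs)\times\Aut(\fl')$, where the second factor need not respect the $p$-map.

Let $\cX$ be a connected component of $\EE(r,\fl)$. The elements $\fe\in\cX$ for which $\dim_k\fe\cap\fa$ is maximal form a closed $(T\times U)$-stable set. Choose a fixed point $\fe$ in it. Then $[\fn,\fe]\subseteq\fe$, and Lemma \ref{classS}(1) gives $\fe=(\fe\cap\fs)\oplus(\fe\cap\fl')$. In particular,
\[[\fe,[\fe,\fn]]=(0).\]
Fix $x\in\fe\cap\fl'$ and $u\in\fl'$, and put $X:=\ad x$ and $y:=X^2(u)$. For $x'\in\fe$, each term in the expansion of $\ad[x',y]$ has two adjacent factors from $\ad\fe$, and so vanishes on $\fn$. Therefore $[y,\fe]\subseteq\fa$.

We claim that $[y,\fe]\subseteq\fe$, and prove this by Thompson's replacement argument \cite{Th}. If $\fe\subseteq\fa$, then $y=0$. Otherwise put
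\[\fe_1:=\{x'\in\fe\ ;\ [y,x']\in\fe\},\qquad\fe^\ast:=\fe_1+[y,\fe]+(\fe\cap\fa).\]
For $x'\in\fe_1$ and $x''\in\fe$ we have $[x',[y,x'']]=[x'',[y,x']]=0$. Thus $\fe^\ast$ is elementary abelian. It normalizes $\fe$, and $\dim_k\fe^\ast\ge r$ because $\fe/\fe_1\cong([y,\fe]+\fe)/\fe$. If the claim failed, some $r$-dimensional subspace of $\fe^\ast$ would have a larger intersection with $\fa$ than $\fe$ has. It would lie in $\cX$ by Lemma \ref{norm}, contradicting the choice of $\fe$.

It follows that $X^3(\fl')\subseteq\fe\cap\fa$ and $X^4=0$. Hence $\fe\in\cY$, and $\cY$ meets every connected component. For $v\in\fl'$, the map $\ad X^2(v)$ acts on $\fn$ as $-2X\circ(\ad v)\circ X$, so it annihilates $\im X^3$. Thus $x$ satisfies (E) in $\fl'$, and all $\exp(\lambda x)$ belong to $\Aut(\fl')$. We now replace the summand $\fe\cap\fs$ by a subalgebra of the same dimension as in Lemma \ref{classS}(2). The resulting $\fe_0\in\EE(r,\fl)$ satisfies the hypothesis of Corollary \ref{crit}. \qed

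\medskip
The following variant of the example in \cite[\S4.1]{CF21} shows that our bounds cannot be relaxed.

\begin{Example}
Put $d:=1$ if $p=2$ and $d:=2$ if $p\ge3$, and let $r\ge d+d^2$. Take spaces $U_1,U_2$ of dimension $d$ and a space $Z\supseteq U_1\otimes U_2$ of dimension $r-d$. Let
\[\fg:=kt\oplus U_1\oplus U_2\oplus Z,\]
where $[u_1,u_2]=u_1\otimes u_2$ for $u_i\in U_i$, where $\ad t$ is the identity on $U_1\oplus Z$, and where the remaining brackets of summands vanish. Then $\fg$ is centerless and restricted, with $t$ toral and $[p]=0$ on $U_1$, $U_2$ and $Z$. We have $V(\fg)\subseteq U_1\oplus U_2\oplus Z$.

If $p=2$, then $(u_1+u_2+z)^{[2]}=u_1\otimes u_2$. If $p\ge3$, the kernel of the bracket on $\bigwedge^2(U_1\oplus U_2)$ is $\bigwedge^2U_1\oplus\bigwedge^2U_2$, so $U_1$ and $U_2$ are the only commutative planes in $U_1\oplus U_2$. In both cases,
\[\EE(r,\fg)=\{U_1\oplus Z,\ U_2\oplus Z\}.\]
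\end{Example}

\section{Lie algebras of large dimension}
In this section $p$ is arbitrary, and all constants are independent of $p$ and $k$. Writing $(kz)_p$ for the $p$-subalgebra generated by $z$, we put
\[\epsilon(\fg):=\max\{\dim_k(kz)_p\ ;\ z\in C(\fg)\}.\]
A torus is generated by one element, so central tori have dimension $\le\epsilon(\fg)$. By Lemma \ref{cent},
\[\epsilon(\fg/C(\fg))\le1\qquad\text{and}\qquad\epsilon(C_\fg(x))\le\epsilon(\fg)+1\ \text{ for }x\in V(\fg).\]

\subsection{Growth of connectivity}

\begin{Lem}\label{chain}
Given $d,e\ge1$, there are $\rho(d,e)$ and $n(d,e)$ with the following property. If $\epsilon(\fg)\le e$ and $\dim_k\fg>n(d,e)$, then $\fg$ has a $p$-subalgebra $\fh$ of codimension $\le\rho(d,e)$ with $\kappa(\fh)>d$.
\end{Lem}

\begin{proof}
Put $\rho_i:=i(d+i)$, and choose $\ell$ so large that $\ell>d(e+b)$, where $b:=\lceil\log_2(\rho_\ell+1)\rceil$. Set $\rho(d,e):=\rho_\ell$ and $n(d,e):=2\rho_\ell+e+\ell$. Assume that no such $\fh$ exists. Starting with $\fa_0:=(0)$, we construct for $i\le\ell$ abelian unipotent $p$-subalgebras $\fa_i$ of dimension $i$ whose centralizers $\fh_i:=C_\fg(\fa_i)$ have codimension $\le\rho_i$.

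Let $i<\ell$, and suppose that $\fh_i/\fa_i$ is a torus. Then $\fh_i=\ft\oplus\fa_i$ for a torus $\ft$ that is central in $\fh_i$. Hence $\ft$ has at most $\rho_i$ non-zero weights on $\fg$. Their common kernel is a central torus, so $\dim_k\ft\le\rho_i+e$. This gives $\dim_k\fg\le2\rho_i+e+i$, a contradiction.

By Proposition \ref{kappa}(2),(3), there is thus a non-zero element $x+\fa_i\in V(\fh_i/\fa_i)$ that acts on $\fh_i/\fa_i$ with rank $\le\kappa(\fh_i)\le d$. The rank of $\ad x$ on $\fh_i$ is then $\le d+i$, and we may take $\fa_{i+1}:=\fa_i\oplus kx$.

For $z\in\fa_\ell$, the map $\ad z$ is nilpotent of rank $\le\rho_\ell<p^b$. Hence $z^{[p]^b}$ is central, and $z^{[p]^{b+e}}=0$. Since the $p$-map is semilinear on $\fa_\ell$, we obtain $\ell\le(b+e)\dim V(\fa_\ell)$, so $\dim V(\fa_\ell)>d$. But $V(\fh_\ell)$ is stable under translation by $V(\fa_\ell)$, so each of its components contains this space. Thus $\kappa(\fh_\ell)>d$, a contradiction.
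\end{proof}

\begin{Prop}\label{growth}
Given $d,e\ge1$, there is $K(d,e)$ such that $\kappa(\fg)\ge d$ whenever $\epsilon(\fg)\le e$ and $\dim_k\fg\ge K(d,e)$.
\end{Prop}

\begin{proof}
Put $d':=2(d+\rho(d,e))$, and let $\dim_k\fg$ exceed $n(d,e)$ and $n(d',e)$. Lemma \ref{chain} for $d'$ gives $\dim V(\fg)>d'$. Now apply Proposition \ref{kappa}(4) to the subalgebra given by Lemma \ref{chain} for $d$.
\end{proof}

\subsection{Proof of Theorem A(3)}
Theorem A(3) is the case $s=0$, $t=r$, $e=1$ of the next result, applied to $\fg/C(\fg)$. The proof uses the connectedness of a degeneracy locus, in the manner of Fulton and Lazarsfeld \cite{FL}.

\begin{Thm}
Given $s,t\ge0$ and $e\ge1$, there is $N_t(s,e)\ge1$ with the following property. If $\epsilon(\fg)\le e$, $\dim_k\fg\ge N_t(s,e)$ and $\ff\subseteq V(C(\fg))$ is a subspace of dimension $s$, then
\[E:=\{\fe\in\EE(s+t,\fg)\ ;\ \ff\subseteq\fe\}\]
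is non-empty and connected.
\end{Thm}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $t\ge1$, and put
\[m:=N_{t-1}(s+1,e+1),\qquad b:=\tbinom{t+1}{2}m,\qquad N_t(s,e):=K(s+m^2+b+2,e).\]
Write $\fg=W\oplus\ff$. Then $V(\fg)=Y\times\ff$, where $Y:=V(\fg)\cap W$. Let
\[Y_m:=\{y\in Y\ ;\ \dim_kC_\fg(y)\ge m\}.\]
The endomorphisms of $\fg$ with kernel of dimension $\ge m$ form an irreducible cone of codimension $m^2$. By Lemma \ref{cone} and Proposition \ref{growth}, we have $\kappa(Y_m)\ge\kappa(\fg)-s-m^2\ge b+2$. In particular, $\PP(Y_m)$ is non-empty and connected.

The projective variety
\[\Sigma:=\{(ky,\fe)\in\PP(Y)\times E\ ;\ y\in\fe\}\]
maps onto $E$, so it suffices to show that $\Sigma$ is non-empty and connected. Let $\pi:\Sigma\lra\PP(Y)$ be the first projection. Its fiber over $ky$ consists of the elements of $\EE(s+t,C_\fg(y))$ containing $\ff\oplus ky$. For $ky\in\PP(Y_m)$, this fiber is non-empty and connected by induction. As $\pi$ is closed, $\Sigma_m:=\pi^{-1}(\PP(Y_m))$ is non-empty and connected.

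Suppose that a connected component $\cX$ of $\Sigma$ does not meet $\Sigma_m$. Pick $(kx_1,\fe)\in\cX$, and extend $x_1$ to a basis $x_1,\ldots,x_t$ of $\fe\cap W$. Let $Z$ be as in Lemma \ref{local}(2). The tuples $(y_1,\ldots,y_t)\in Z$ that are linearly independent modulo $\ff$ form a dense open subset $Z^\circ$. Writing $y_1'$ for the $W$-component of $y_1$, we obtain a morphism
\[Z^\circ\lra\cX\ \ ;\ \ (y_1,\ldots,y_t)\mapsto(ky_1',\ \ff+\textstyle\sum_iky_i).\]
Since $\dim_kC_\fg(x_1)<m$, Lemma \ref{local}(2) shows that the closed set $\pi(\cX)$ has codimension $\le b$ in $\PP(W)$. As $\dim\PP(Y_m)>b$, it meets $\PP(Y_m)$, a contradiction.
\end{proof}

\section{Degree functions}\label{S:deg}
Let $p\ge3$ and $j\in\{1,\ldots,p-1\}$. A $U_0(\fg)$-module $M$ has \emph{constant $j$-rank} if $\dim_kx^jM$ is the same for all $x\in V(\fg)\smallsetminus\{0\}$. The spaces $x^jM$ are then the fibers of a subbundle $\cI_j$ of the trivial bundle $\cI_0:=M\otimes\cO$ on $\PP(V(\fg))$. The value $\msdeg^j_M(\fe)$ is the degree of the resulting map from $\PP(\fe)$ to a Grassmannian in its Pl\"ucker embedding \cite[\S4]{CF21}. In other words,
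\[\msdeg^j_M(\fe)=-\deg(\cI_j|_{\PP(\fe)})\qquad(\fe\in\EE(2,\fg)).\]
The two propositions below prove Theorem B(2).

\subsection{Constant degree functions}
We follow the reduction in \cite[(4.1.2)]{CF21}.

\begin{Prop}\label{const}
If $\fg$ is not exceptional and $M$ has constant $j$-rank, then $\msdeg^j_M$ is constant.
\end{Prop}

\begin{proof}
The degree of a vector bundle is constant on a connected family of lines. By Theorem B(1), we may therefore assume that $C(\fg)$ is a torus. Consider the projective variety of planes $\fv\subseteq V(\fg)$ with $[\fv,\fv]\subseteq C(\fg)$, which contains $\EE(2,\fg)$. The projection $\pi:\fg\lra\fg/C(\fg)$ induces a morphism from this variety to $\EE(2,\fg/C(\fg))$. It is bijective, with inverse $\fe\mapsto V(\pi^{-1}(\fe))$, because the $p$-map is semilinear on $\pi^{-1}(\fe)$ and bijective on $C(\fg)$. By Theorem A(1), our variety is connected.
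\end{proof}

\begin{Remark}
By \cite[\S2]{CF22}, the syzygy function of an endotrivial module $M$ is determined by $\dim_kM$ and $\msdeg^1_M$. It is therefore constant whenever $\fg$ is not exceptional.
\end{Remark}

\subsection{Exceptional Lie algebras}
We adapt Carlson's construction of endotrivial modules \cite{Ca06}, and compute degrees by means of bundles of the kind studied in \cite{BP}. The rank variety of a module consists of $0$ and those $x\in V(\fg)$ for which the module is not free over $U_0(kx)$. If it is a union of two cones meeting only in $0$, then the module is a direct sum of two modules having these cones as rank varieties, see \cite{Ca84} and \cite[(7.7)]{SFB}.

\begin{Prop}
If $\fg$ is exceptional, there is a $U_0(\fg)$-module $M$ such that, for every $j\in\{1,\ldots,p-1\}$, the module $M$ has constant $j$-rank and $\msdeg^j_M$ is not constant.
\end{Prop}

\begin{proof}
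Write $V(\fg)=\fe_1\cup\fe_2$ with $\fe_1\cap\fe_2=kc$, and choose $\lambda\in\fg^\ast$ with $\lambda(c)\ne0$. The lines $\ell_i:=\fe_i\cap\ker\lambda$ are distinct. Hochschild's map \cite{Ho} attaches to the semilinear form $\lambda^p$ a class in $H^2(U_0(\fg),k)$, whose restriction to $U_0(kx)$, for $x\in V(\fg)\smallsetminus\{0\}$, vanishes exactly when $\lambda(x)=0$. Represent this class by a surjection $\Omega^2(k)\lra k$, where $\Omega^2(k)$ is the second syzygy of the trivial module. Its kernel has rank variety $\ell_1\cup\ell_2$, and so equals $L_1\oplus L_2$, where $L_i$ has rank variety $\ell_i$. For $M:=\Omega^2(k)/L_1$ there are exact sequences
\[(0)\to L_1\to\Omega^2(k)\to M\to(0)\qquad\text{and}\qquad(0)\to L_2\to M\to k\to(0).\]
Let $x\in V(\fg)\smallsetminus\{0\}$. One of the $L_i$ is free, hence injective, over $U_0(kx)$. Consequently, $M\cong k\oplus U_0(kx)^a$ over $U_0(kx)$, where $\dim_kM=1+ap$. Thus $M$ has constant $j$-rank for all $j$.

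Let $\cF$ be the line bundle with fibers $\ker(x^{p-1}|_M)/xM$. The map $M\to k$ induces a map $\cF\to\cO$. This is non-zero at $kx$ exactly when the second sequence splits over $U_0(kx)$, that is, when $kx\ne\ell_2$. Hence $\cF$ has degree $0$ on $\PP(\fe_1)$ and negative degree on $\PP(\fe_2)$.

Put $\cI_p:=0$. Multiplication by $x^{p-1-i}$ defines a surjection $\cI_i/\cI_{i+1}\to\cI_{p-1}(p-1-i)$. It is bijective for $1\le i\le p-1$ and has kernel $\cF$ for $i=0$. On either line we therefore have
\[0=\deg\cF+p\deg\cI_{p-1}+a\tbinom p2,\qquad\deg\cI_j=(p-j)\deg\cI_{p-1}+a\tbinom{p-j}{2}.\]
It follows that $\msdeg^j_M(\fe_1)\ne\msdeg^j_M(\fe_2)$.
\end{proof}

\end{document}
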